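\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\def\D{\mathfrak{D}}
\def\tri{\mathcal{T}}
\def\A{\mathcal{A}}
\def\CC{\mathcal{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\G{\mathbb{G}_m}
\def\one{\mathbf{1}}
\DeclareMathOperator{\Trop}{Trop}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{Spun-normal surfaces that come from ideal points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Each ideal point of the deformation variety of an ideal triangulation gives an admissible solution of the $Q$--matching equations. It is shown that closed normal surfaces are the only obstruction to a converse. Keeping its boundary fixed, any admissible solution with non-zero boundary can be deformed either to one that comes from an ideal point or to one that is compatible with a closed normal surface other than a vertex link. For one cusp, a formula in the minors of the matching equations gives the sum of the ideal points in a pointed component of the solution space. The results hold in every characteristic.
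\end{abstract}

\section{Introduction}

Let $\tri$ be an ideal triangulation, with $n$ tetrahedra, of the interior $M$ of a compact, connected, orientable 3--manifold $\overline{M}$ bounded by $h\ge 1$ tori. Tillmann \cite{T} embeds the set $\D_\infty(\tri)$ of ideal points of the deformation variety $\D(\tri)$ in the projective admissible solution space $PF(\tri)$ of spun-normal surface theory, via a map $\xi\mapsto N(\xi).$ He shows that the boundary curves of the surfaces in the image are strongly detected by the character variety. The space $PF(\tri)$ is computed by linear algebra, whereas finding the image in general requires elimination theory. This paper asks how much of the image can be read off from $PF(\tri)$ alone.

The closest earlier answer is due to Kabaya \cite{K}. As reformulated by Dunfield and Garoufalidis \cite{DG}, it applies to a vertex surface that has a quadrilateral in every tetrahedron. Dunfield and Garoufalidis prove that such a surface is essential if it has boundary. They also give an example in which no vertex or fundamental surface comes from an ideal point, so a general converse has to be stated for connected families of surfaces. For once-punctured torus bundles, Segerman \cite{S} constructs ideal points by solving the equations explicitly.

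The method here combines the lifting theorem of Osserman and Rabinoff \cite{OR}, which extends work of Osserman and Payne \cite{OP}, with the symplectic relations of Neumann and Zagier \cite{NZ}. The multiplicities that arise are shown to be positive using theorems of Rado \cite{R} and B\'ar\'any \cite{B}.

\subsection{Closed normal surfaces are the only obstruction}

Denote by $Q(\tri)$ the cone of admissible solutions of the $Q$--matching equations. Each $N\in Q(\tri)$ has a boundary class $\nu_N\in H^1(\partial\overline{M};\R),$ and $N$ is \emph{closed} if $\nu_N=0.$ The non-zero closed integer solutions correspond to the non-empty closed normal surfaces without vertex linking components \cite{T1}. Two solutions are \emph{compatible} if their sum is admissible.

Throughout, $k$ is an algebraically closed field and $K=k((t^{\R}))$ is the field of Hahn series, with valuation $v.$ A solution $Z$ of the gluing equations over $K$ determines an element $N(Z)\in Q(\tri).$ If $k=\C$ and $N(Z)\ne 0,$ then $N(Z)$ is a positive multiple of $N(\xi)$ for some $\xi\in\D_\infty(\tri).$

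\begin{thm}\label{thm:main}
Let $N\in Q(\tri),$ and let $F$ be the connected component containing $N$ of the set $\{N'\in Q(\tri) : \nu_{N'}=\nu_N\}.$ Then at least one of the following holds.
\begin{enumerate}
\item Some element of $F$ is compatible with a non-zero closed integer solution.
\item For every $k,$ there is a solution $Z$ of the gluing equations over $K$ with $N(Z)\in F.$
\end{enumerate}
\end{thm}

It is not assumed that $\D(\tri)$ is non-empty. The case $N=0$ gives an alternative between the equations of Haken and of Thurston, in the spirit of Luo's work on closed manifolds \cite{L}.

\begin{cor}\label{cor:alt}
Suppose that every connected closed normal surface in $\tri$ is vertex linking. Then the gluing equations have a solution over every algebraically closed field, and $\D_\infty(\tri)$ and $PF(\tri)$ have the same boundary classes up to positive scaling.
\end{cor}

\subsection{The sum of the ideal points in a component}

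Now let $h=1.$ A connected component $\CC$ of $PF(\tri)$ is \emph{pointed} if some Laurent monomial in the shape parameters has positive order at every class in $\CC.$ This is a linear condition; see (\ref{eq:order}). A pointed component is \emph{clean} if its non-zero boundary classes form a single ray in $H^1(\partial\overline{M};\R).$

An \emph{ideal point} $x$ of a one-dimensional irreducible component $D$ of $\D(\tri)$ is a point of its smooth projective model at which some shape parameter has a pole. The normalised valuation at $x$ gives an integer solution $N(x).$ Let $m(x)$ be the multiplicity of $D$ in the scheme defined by the gluing equations.

Let $B'$ be the matrix of the $Q$--matching equations with its last row deleted. A choice of one quadrilateral type in each tetrahedron determines an orthant $\sigma$ and an $(n-1)\times n$ submatrix $B'_\sigma.$ Say that $\sigma$ \emph{belongs to} $\CC$ if the kernel of $B'_\sigma$ is a line spanned by a non-negative vector whose class lies in $\CC.$ In this case, let $N_\sigma\in\sigma$ be the generator of this line whose entries are the absolute values of the maximal minors of $B'_\sigma.$ Finally, let $\one_i\in\R^{3n}$ have $i$--th triple $(1,1,1)$ and all other entries zero.

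\begin{thm}\label{thm:sum}
Let $h=1$ and let $\CC$ be a pointed component of $PF(\tri).$ The following hold over every $k.$
\begin{enumerate}
\item There is an ideal point $x$ with $[N(x)]\in\CC.$
\item For generic $w\in\R^{n-1},$
$$\sum_{[N(x)]\in\CC} m(x)\,N(x)\ \equiv \sum_{\substack{\sigma\text{ belongs to }\CC\\ w\in B'(\sigma)}} N_\sigma \qquad \text{modulo the span of } \one_1,\ldots,\one_n.$$
\item If $\CC$ is clean, then $x$ in (1) can be chosen with $\nu_{N(x)}\neq 0.$
\end{enumerate}
Moreover, every isolated point of $PF(\tri)$ is a pointed component, and every component that contains no closed class is clean.
\end{thm}

A vertex surface with a quadrilateral in every tetrahedron is an isolated point of $PF(\tri),$ so Kabaya's setting is a special case. The theorem also covers surfaces that miss tetrahedra, closed surfaces, and components of positive dimension.

\subsection{Boundary slopes}

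Let $\nu_\CC$ be the boundary class of the right hand side of the formula in Theorem~\ref{thm:sum}. A boundary slope is \emph{strict} if it is the slope of an essential surface that is not a fibre or semi-fibre.

\begin{cor}\label{cor:slopes}
Let $M$ be hyperbolic with one cusp, and let all edges of $\tri$ be essential. Suppose that every component of $PF(\tri)$ that contains a non-closed class is clean. Then every strict boundary slope of $M,$ and every slope of a spun-normal surface in $\tri,$ is strongly detected by the $PSL_2(\C)$--character variety. Moreover, for every $k$ and every peripheral element $\gamma,$ the total degree of the holonomy $\mu(\gamma)$ on the one-dimensional components of $\D(\tri),$ counted with multiplicity, is
$$\sum_{\CC\text{ clean}}\max\{0,\nu_\CC(\gamma)\}.$$
\end{cor}

The motivating problem is a question of Chesebro and Tillmann \cite[Question 5]{CT}: can a knot complement without closed essential surfaces have a strict boundary slope that is not strongly detected? \emph{This question is not settled here.} The results show that, in every ideal triangulation, a spun-normal surface with an undetected slope lies in the same component of $PF(\tri)$ as a closed normal surface. However, that closed surface may be compressible, and the argument does not produce an essential one.

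\section{The deformation variety and normal surfaces}

\subsection{Definitions and notation}

The conventions are those of \cite{T}. Let $P\subset\G^3$ be the curve defined by
$$z(1-z'')=z'(1-z)=z''(1-z')=1.$$
On $P$ one has $zz'z''=-1,$ and the coordinates $(z,z'')$ embed $P$ in $\G^2$ as the curve $z^{-1}+z''=1.$ Each of the $n$ edges of $\tri$ determines a monomial $g_j$ on $P^n,$ namely the product of the shape parameters around it. The scheme $\D(\tri)\subset P^n$ is defined by $g_1=\dots=g_n=1.$

Let $A$ be the exponent matrix of the $g_j,$ and let $C_n$ be the block diagonal matrix with $n$ blocks
$$\begin{pmatrix}0&1&-1\\-1&0&1\\1&-1&0\end{pmatrix}.$$
The kernel of $C_n$ is spanned by the $\one_i.$ Let $\A\subset\R^{3n}$ be the set of non-negative vectors with at most one non-zero entry in each triple. It is the union of $3^n$ \emph{orthants} of dimension $n.$ The matrix of the $Q$--matching equations is $B=AC_n,$ and $Q(\tri)=\A\cap\ker B.$

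The valuations of the coordinates of a point of $P(K)$ form a cyclic permutation of $(0,-s,s)$ with $s\ge0.$ Hence each $Z\in P^n(K)$ determines a unique $N(Z)\in\A$ such that
\begin{equation}\label{eq:order}
v(Z^a)=a\,C_n\,N(Z)\qquad\text{for every row vector } a\in\Z^{3n}.
\end{equation}
For any $N\in\R^{3n},$ the number $aC_nN$ is called the \emph{order} of the monomial $\pm Z^a$ at $N.$ Equation (\ref{eq:order}) identifies $\Trop(P^n)$ with $\A.$ Since $\Trop(P^n)$ is a product of tropical lines, each orthant has weight one and its $n$ standard basis vectors form a basis of its lattice.

The holonomy $\mu(\gamma)$ of a peripheral curve is a signed monomial, whose exponent vector will be written $a_\gamma.$ By \cite[\S4]{T},
\begin{equation}\label{eq:nu}
\nu_N(\gamma)=-a_\gamma C_nN.
\end{equation}

\subsection{The symplectic relations}

The form $\langle a,b\rangle=aC_nb^T$ induces a symplectic form on $\R^{3n}/\ker C_n.$ Let $E$ be the image of the row space of $A$ in this quotient. Neumann and Zagier \cite{NZ} prove that $E$ is isotropic of dimension $n-h,$ and that $\gamma\mapsto a_\gamma$ induces an isomorphism $H_1(\partial\overline{M};\R)\to E^\perp/E$ which multiplies the intersection form by $\pm2.$ See \cite{N} for arbitrary topological triangulations.

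\begin{lem}\label{lem:eqs}
There are $n-h$ signed monomials $G_1,\ldots,G_{n-h}$ which generate the same multiplicative group as $g_1,\ldots,g_n.$ If $h=1,$ one may take $G_j=g_j.$
\end{lem}

\begin{proof}
The group of formal signed monomials, modulo the relations $z_iz_i'z_i''=-1,$ is isomorphic to $\{\pm1\}\times\Z^{2n}.$ The subgroup generated by the $g_j$ has rank $n-h,$ so it suffices to show that it does not contain $-1.$

Since the vertex links are tori, $\tri$ has a generalised angle structure \cite{LT}. That is, there are real numbers $\alpha_i,\alpha_i',\alpha_i''$ summing to $\pi$ in each tetrahedron and to $2\pi$ around each edge. Sending each shape parameter to $\exp(\sqrt{-1}\,\alpha),$ where $\alpha$ is its angle, defines a homomorphism to $\C^*$ which fixes $-1$ and sends each $g_j$ to $1.$ This proves the first claim. The second follows from $\prod_j g_j=\prod_i(z_iz_i'z_i'')^2=1.$
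\end{proof}

The next lemma adapts the argument of Hatcher \cite{H} for the finiteness of boundary slopes.

\begin{lem}\label{lem:slopes}
For each orthant $\sigma,$ the boundary classes of the elements of $Q(\tri)\cap\sigma$ span an isotropic subspace $V_\sigma$ of $H^1(\partial\overline{M};\R).$ There are slopes $\gamma_1,\ldots,\gamma_h,$ one on each boundary torus, such that the fibres of the two maps
$$N\mapsto\nu_N\qquad\text{and}\qquad N\mapsto(\nu_N(\gamma_1),\ldots,\nu_N(\gamma_h))$$
on $Q(\tri)$ have the same connected components.
\end{lem}

\begin{proof}
If $N\in Q(\tri),$ then $AC_nN=0,$ so $N^T$ represents an element of $E^\perp.$ Let $\delta_N\in H_1(\partial\overline{M};\R)$ be the corresponding class. By (\ref{eq:nu}), $\nu_N$ is dual to $\pm2\delta_N.$ If $N$ and $N'$ lie in a common orthant, then $N^TC_nN'=0$ because $C_n$ has zero diagonal. Hence $\delta_N\cdot\delta_{N'}=0,$ and $V_\sigma$ is isotropic.

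Write $H^1(\partial\overline{M};\R)=H_1\oplus\dots\oplus H_h,$ with one plane for each torus. Suppose that rational lines $L_j\subset H_j$ have been chosen for $j<i,$ so that $L=L_1\oplus\dots\oplus L_{i-1}$ meets every $V_\sigma$ trivially. The projection $V_\sigma\cap(L\oplus H_i)\to H_i$ is then injective. Its image is isotropic because $L$ is, so it has dimension at most one. Choose a rational line $L_i\subset H_i$ different from these finitely many images. Then $L\oplus L_i$ meets every $V_\sigma$ trivially.

After $h$ steps, let $\gamma_i$ be the slope annihilated by $L_i.$ An element of $V_\sigma$ is determined by its values on the $\gamma_i.$ Thus $\nu_N$ takes only finitely many values on each fibre of the second map, and is therefore constant on each component of that fibre.
\end{proof}

\section{Bounded components}

In this section, $\Phi\colon P^n\to\G^n$ is any map whose coordinates are signed monomials, and $\varphi\colon\R^{3n}\to\R^n$ is the linear map given by their orders. Note that $\varphi(\one_i)=0$ for all $i.$ The restriction of $\varphi$ to the span of an orthant $\sigma$ is an $n\times n$ integer matrix $\varphi_\sigma.$ Fix $y\in\R^n$ and a bounded connected component $F$ of $\A\cap\varphi^{-1}(y).$

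\subsection{Finding a non-singular orthant}

Two classical results on transversals are needed.

\emph{Rado's theorem} \cite{R}. Given finite sets $S_1,\ldots,S_r$ of vectors, one can choose linearly independent $s_j\in S_j,$ provided that $\bigcup_{j\in J}S_j$ spans a space of dimension at least $|J|$ for every $J\subseteq\{1,\ldots,r\}.$

\emph{B\'ar\'any's theorem} \cite{B}. Let $S_1,\ldots,S_r$ be finite subsets of a real vector space of dimension at most $r.$ If a vector $b$ lies in the convex cone generated by each $S_j,$ then one can choose $s_j\in S_j$ so that $b$ lies in the convex cone generated by $s_1,\ldots,s_r.$

\begin{lem}\label{lem:positive}
Let $f\colon\R^{3n}\to\R$ be linear with $f(\one_i)>0$ for all $i.$ Then the maximum of $f$ on $F$ is attained at a point of an orthant $\sigma$ with $\det\varphi_\sigma\ne0.$
\end{lem}

\begin{proof}
Among the points of the compact set $F$ that maximise $f,$ choose $N$ with the fewest non-zero entries. Let $I$ be the set of tetrahedra in which $N$ has a non-zero entry, and let $U$ be the span of the corresponding $|I|$ basis vectors.

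First, $\varphi$ is injective on $U.$ Indeed, suppose that $0\neq u\in U\cap\ker\varphi.$ Then $N+su\in F$ for small $|s|,$ so $f(u)=0.$ Moving along this line until an entry vanishes gives a maximising point of $F$ with fewer non-zero entries, a contradiction.

The space $W=\R^n/\varphi(U)$ therefore has dimension $n-|I|.$ For $j\notin I,$ let $S_j\subset W$ consist of the images of the three basis vectors of the $j$--th tetrahedron. It suffices to choose linearly independent elements, one from each $S_j.$ Together with the support of $N,$ they determine the required orthant.

Suppose that there is no such choice. By Rado's theorem, there is a set $J$ disjoint from $I$ such that the sets $S_j,$ $j\in J,$ span a subspace $W_J$ of dimension less than $|J|.$ Put $\psi=(\varphi,f)$ and $W'=\R^{n+1}/\psi(U).$ Since $\varphi$ is injective on $U,$ the kernel of the projection $W'\to W$ is a line, spanned by the class $b$ of $(0,\ldots,0,1).$ The preimage of $W_J$ in $W'$ thus has dimension at most $|J|.$ For each $j\in J,$ the images in $W'$ of the three basis vectors of the $j$--th tetrahedron lie in this preimage, and their sum is $f(\one_j)\,b.$ So $b$ lies in the cone they generate.

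B\'ar\'any's theorem now gives one basis vector $e_j$ for each tetrahedron $j\in J,$ numbers $c_j\ge0,$ and $u_0\in U,$ such that
$$u=u_0+\sum_{j\in J}c_je_j\qquad\text{satisfies}\qquad \varphi(u)=0\quad\text{and}\quad f(u)=1.$$
For all small $s\ge0,$ the vector $N+su$ lies in $\A\cap\varphi^{-1}(y),$ and hence in $F.$ This contradicts the maximality of $f(N).$
\end{proof}

\subsection{Counting solutions}

The following is the case of bounded components of the lifting theorem in \cite[\S6]{OR}.

\begin{thm}[Osserman--Rabinoff]\label{thm:OR}
Let $X$ and $X'$ be pure-dimensional closed subschemes of complementary dimensions in a torus over $K,$ and let $F$ be a bounded connected component of $\Trop(X)\cap\Trop(X').$ Then finitely many points of $X\cap X'$ tropicalise into $F.$ The sum of their intersection multiplicities equals the total multiplicity in $F$ of the stable intersection of $\Trop(X)$ and $\Trop(X').$
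\end{thm}

These points are isolated in $X\cap X',$ since the tropicalisation of an irreducible variety of positive dimension is connected and unbounded.

\begin{pro}\label{pro:count}
Let $c\in(K^*)^n$ satisfy $v(c)=y.$ The solutions $Z\in P^n(K)$ of $\Phi(Z)=c$ with $N(Z)\in F$ are isolated. Their number, counted with multiplicity, is positive and equals
\begin{equation}\label{eq:count}
\sum_\sigma|\det\varphi_\sigma|.
\end{equation}
Here a generic $\widehat w\in\R^n$ is fixed, and the sum is over the orthants $\sigma$ such that $\det\varphi_\sigma\ne0,$ $\varphi_\sigma^{-1}(y)\in F,$ and $\varphi_\sigma^{-1}(y+\varepsilon\widehat w)\in\sigma$ for all small $\varepsilon>0.$
\end{pro}

\begin{proof}
In the torus $\G^{2n}\times\G^n,$ let $X$ be the graph of $\Phi$ and let $X'=\G^{2n}\times\{c\}.$ Both are smooth, so the intersection multiplicity at an isolated point is the length of the scheme $\Phi^{-1}(c)$ at that point.

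The complex $\Trop(X)$ is the graph of $\varphi$ over $\A,$ and $\Trop(X')=\R^{2n}\times\{y\}.$ All weights equal one, and the intersection is $\A\cap\varphi^{-1}(y).$ The stable intersection is computed by translating $\Trop(X')$ by $(0,\varepsilon\widehat w)$ and letting $\varepsilon\to0.$ For generic $\widehat w,$ the translate meets only cells with $\det\varphi_\sigma\neq0,$ and meets them in their interiors. The lattice index at such a point is $|\det\varphi_\sigma|.$ Theorem~\ref{thm:OR} therefore gives (\ref{eq:count}). In particular, this sum does not depend on $\widehat w.$

Apply Lemma~\ref{lem:positive} with $f$ the sum of the coordinates. This gives an orthant $\sigma$ with $\det\varphi_\sigma\neq0$ that meets $F.$ For generic $\widehat w$ in the interior of $\varphi(\sigma),$ this orthant contributes to (\ref{eq:count}). Hence the sum is positive.
\end{proof}

\section{Ideal points with prescribed boundary}

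\begin{proof}[Proof of Theorem~\ref{thm:main}]
The set $F$ is a finite union of polyhedra of the form
$$\{N'\in Q(\tri)\cap\sigma:\nu_{N'}=\nu_N\}.$$
The recession cone of such a polyhedron is the rational cone of closed solutions in $\sigma.$ If one of the polyhedra is unbounded, then this cone contains a non-zero integer point, and (1) holds.

Suppose then that $F$ is bounded. Using Lemmas~\ref{lem:eqs} and~\ref{lem:slopes}, put
$$\Phi=(G_1,\ldots,G_{n-h},\mu(\gamma_1),\ldots,\mu(\gamma_h)),\qquad c=(1,\ldots,1,t^{-\nu_N(\gamma_1)},\ldots,t^{-\nu_N(\gamma_h)}).$$
The orders of the $G_j$ all vanish precisely on $\ker B.$ Hence, by (\ref{eq:nu}) and Lemma~\ref{lem:slopes}, $F$ is a component of $\A\cap\varphi^{-1}(v(c)).$ Proposition~\ref{pro:count} gives $Z$ with $\Phi(Z)=c$ and $N(Z)\in F.$ By Lemma~\ref{lem:eqs}, $Z$ satisfies all gluing equations, so (2) holds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:alt}]
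By hypothesis, alternative (1) of Theorem~\ref{thm:main} never occurs. Taking $N=0$ shows that $\D(\tri)$ has a point over $K,$ and hence over $k$ by the Nullstellensatz. If $N\ne0,$ then $\nu_N\neq0.$ Alternative (2) with $k=\C$ gives a real valuation on the coordinate ring of $\D(\tri)$ with boundary class $\nu_N.$ By the description of the logarithmic limit set through valuations \cite[\S3]{T}, it determines a point of $\D_\infty(\tri).$
\end{proof}

\section{Manifolds with one cusp}

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
Consider first the last sentence of the theorem. A non-zero $N\in\A$ does not lie in $\ker C_n,$ so some monomial has positive order at $N.$ Thus isolated points are pointed. By Lemma~\ref{lem:slopes}, all boundary classes lie in a finite union of lines. If $\CC$ contains no closed class, connectedness forces its boundary classes to lie in one open ray. By (\ref{eq:nu}), a suitable $\mu(\gamma)$ then has positive order on $\CC,$ so $\CC$ is clean.

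Now let $\CC$ be pointed, and let $Z^a$ be any monomial whose order $\lambda(N)=aC_nN$ is positive on $\CC.$ Put
$$\Phi=(g_1,\ldots,g_{n-1},Z^a),\qquad c=(1,\ldots,1,t).$$
Then $\varphi=(B',\lambda)$ and $y=(0,\ldots,0,1).$ The set $F=\{N:[N]\in\CC,\ \lambda(N)=1\}$ is a compact component of $\A\cap\varphi^{-1}(y).$ Both sides of the equality in Proposition~\ref{pro:count} will now be identified.

The scheme $\Phi^{-1}(c)$ is the generic fibre of $Z^a\colon\D(\tri)\to\G,$ with scalars extended from $k(t)$ to $K.$ Its isolated points come from the one-dimensional components $D$ on which $Z^a$ is not constant. For such a component,
$$k(D)\otimes_{k(t)}K=\prod_x \widehat{k(D)}_x\otimes_{k((t))}K,$$
where $x$ runs over the zeros of $Z^a$ on the smooth projective model of $D,$ and the hat denotes completion. The factor at $x$ has dimension $\lambda(N(x)),$ the order of the zero. Each of its points $Z$ satisfies $N(Z)=N(x)/\lambda(N(x)).$ Taking the multiplicity of $D$ into account, the number of solutions with $N(Z)\in F$ is
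$$\sum_{[N(x)]\in\CC}m(x)\,\lambda(N(x)).$$
This number is positive by Proposition~\ref{pro:count}, which proves (1).

An orthant $\sigma$ satisfies $\det\varphi_\sigma\ne0$ and $\varphi_\sigma^{-1}(y)\in F$ if and only if it belongs to $\CC.$ In this case, expansion along the last row gives $|\det\varphi_\sigma|=\lambda(N_\sigma).$ Write $\widehat w=(w,w_0)$ and $u=\varphi_\sigma^{-1}(\widehat w).$ Then
$$\varphi_\sigma^{-1}(y+\varepsilon\widehat w)=N_\sigma/\lambda(N_\sigma)+\varepsilon u.$$
This lies in $\sigma$ for small $\varepsilon>0$ if and only if $u+sN_\sigma\in\sigma$ for some $s\in\R.$ The vectors $u+sN_\sigma$ are all the preimages of $w$ under $B'_\sigma,$ so the condition is equivalent to $w\in B'(\sigma).$

Proposition~\ref{pro:count} therefore says that $\lambda$ takes the same value on the two sides of the formula in (2). Since $\CC$ is compact, the vectors $a$ for which $\lambda$ is positive on $\CC$ form a non-empty open cone. The integer points of this cone span $\R^{3n}.$ The two sides therefore differ by an element of $\ker C_n,$ which proves (2).

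Suppose that $\CC$ is clean. Choose $\gamma$ such that $\nu_N(\gamma)>0$ for all non-closed $N\in F.$ Apply Lemma~\ref{lem:positive} to
$$f(N)=-a_\gamma C_nN+\delta\cdot(\text{sum of the coordinates of }N),$$
where $\delta>0$ is small enough that $f$ attains its maximum on $F$ only at non-closed points. This gives an orthant $\sigma$ belonging to $\CC$ with $\nu_{N_\sigma}(\gamma)>0.$ Take $w$ generic in the interior of $B'(\sigma),$ and evaluate the functional (\ref{eq:nu}) on the formula in (2). On the right hand side, all terms are non-negative and one is positive. Hence some term on the left hand side is positive, which proves (3).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:slopes}]
Walsh \cite[Theorem 1.6]{W} shows that, under the given hypotheses on $M$ and $\tri,$ every two-sided essential surface that is not a virtual fibre can be spun-normalised. So each strict boundary slope is the slope of a spun-normal surface.

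Any spun-normal surface with boundary lies in a clean component. By Theorem~\ref{thm:sum}(3), its slope is the slope of the surface associated with an ideal point of a curve in $\D(\tri).$ Such slopes are strongly detected by \cite[\S4]{T}.

The degree of $\mu(\gamma)$ on a curve is its number of poles. By (\ref{eq:order}) and (\ref{eq:nu}), the order of the pole at $x$ is $\max\{0,\nu_{N(x)}(\gamma)\}.$ On a clean component, the numbers $\nu_{N(x)}(\gamma)$ do not change sign. The degree formula now follows from Theorem~\ref{thm:sum}(2).
\end{proof}

\section{The figure eight knot}

The normalisations can be checked against the example in \cite[\S7]{T}. In the coordinates $(p,p',p'',q,q',q''),$ one has
$$B'=(-1,-1,2,-1,-1,2),\qquad \nu(\mathcal M)=-p'+p''-q+q'',\qquad \nu(\mathcal L)=-2q-2q'+4q''.$$
The space $PF(\tri)$ consists of four points, none of them closed. Exactly one orthant $\sigma$ belongs to each, and $B'(\sigma)=\R$ in each case. The vectors of minors are as follows.
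\begin{center}
\begin{tabular}{c|r|r}
$N_\sigma$&$\nu(\mathcal M)$&$\nu(\mathcal L)$\\ \hline
$(2,0,0,0,0,1)$&$1$&$4$\\
$(0,2,0,0,0,1)$&$-1$&$4$\\
$(0,0,1,2,0,0)$&$-1$&$-4$\\
$(0,0,1,0,2,0)$&$1$&$-4$
\end{tabular}
\end{center}
These vectors are primitive. By Theorem~\ref{thm:sum}, there are thus exactly four ideal points in every characteristic, each with $m(x)=1.$ Corollary~\ref{cor:slopes} gives degree $2$ for $\mu(\mathcal M)$ and degree $8$ for $\mu(\mathcal L).$ This agrees with the equation of the eigenvalue variety given in \cite{T}, whose exponents range from $-1$ to $1$ in $\mu(\mathcal L)$ and from $-4$ to $4$ in $\mu(\mathcal M).$

\begin{thebibliography}{99}

\bibitem{B} I. B\'ar\'any, \emph{A generalization of Carath\'eodory's theorem}, Discrete Math. 40 (1982), 141--152.

\bibitem{CT} E. Chesebro and S. Tillmann, \emph{Not all boundary slopes are strongly detected by the character variety}, Comm. Anal. Geom. 15 (2007); arXiv:math/0510418.

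\bibitem{DG} N. M. Dunfield and S. Garoufalidis, \emph{Incompressibility criteria for spun-normal surfaces}, Trans. Amer. Math. Soc. 364 (2012), 6109--6137.

\bibitem{H} A. E. Hatcher, \emph{On the boundary curves of incompressible surfaces}, Pacific J. Math. 99 (1982), 373--377.

\bibitem{K} Y. Kabaya, \emph{A method to find ideal points from ideal triangulations}, J. Knot Theory Ramifications 19 (2010).

\bibitem{L} F. Luo, \emph{Volume optimization, normal surfaces, and Thurston's equation on triangulated 3--manifolds}, J. Differential Geom. 93 (2013).

\bibitem{LT} F. Luo and S. Tillmann, \emph{Angle structures and normal surfaces}, Trans. Amer. Math. Soc. 360 (2008).

\bibitem{N} W. D. Neumann, \emph{Combinatorics of triangulations and the Chern--Simons invariant for hyperbolic 3--manifolds}, in: Topology '90, de Gruyter, 1992.

\bibitem{NZ} W. D. Neumann and D. Zagier, \emph{Volumes of hyperbolic three-manifolds}, Topology 24 (1985), 307--332.

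\bibitem{OP} B. Osserman and S. Payne, \emph{Lifting tropical intersections}, Doc. Math. 18 (2013).

\bibitem{OR} B. Osserman and J. Rabinoff, \emph{Lifting non-proper tropical intersections}, Contemp. Math. 605 (2013); arXiv:1109.5733.

\bibitem{R} R. Rado, \emph{A theorem on independence relations}, Quart. J. Math. 13 (1942), 83--89.

\bibitem{S} H. Segerman, \emph{Detection of incompressible surfaces in hyperbolic punctured torus bundles}, Geom. Dedicata 150 (2011).

\bibitem{T} S. Tillmann, \emph{Degenerations of ideal hyperbolic triangulations}, Math. Z. 272 (2012); arXiv:math/0508295.

\bibitem{T1} S. Tillmann, \emph{Normal surfaces in topologically finite 3--manifolds}, Enseign. Math. 54 (2008).

\bibitem{W} G. S. Walsh, \emph{Incompressible surfaces and spunnormal form}, Geom. Dedicata 151 (2011).

\end{thebibliography}

\end{document}
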